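\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathrsfs,esint}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\Per{\operatorname{Per}}
\newcommand\Id{{\rm Id}}
\newcommand\wk{\rightharpoonup}
\newcommand\E{\mathcal E}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cL{\mathcal L}
\newcommand\cH{\mathcal H}

\title{Two-well linearization through one-dimensional slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
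We give a short proof of the theorem of Davoli and Friedrich on the simultaneous sharp-interface and small-strain limit of frame-indifferent two-well energies with an anisotropic second-order perturbation. The perturbation makes optimal transitions one-dimensional, whatever the energy density. The lower bound therefore follows by slicing, and recovery sequences are given by an explicit formula. The proof of $\Gamma$-convergence uses no rigidity estimate and no gluing. It identifies the surface tension as a geodesic distance and removes three hypotheses, among them the compatibility condition on double profiles, which turns out to hold always. In a separate section we derive the accompanying compactness theorem from the classical one-well rigidity estimate.
\end{abstract}
\maketitle

\section{Introduction}

Shape-memory alloys and many other crystalline solids can switch between lattice structures, and the resulting phases tend to form flat layers. In nonlinear elasticity, a material with two phases is described by a frame-indifferent density $W$ vanishing precisely on $SO(d)A\cup SO(d)B$, together with a second-order term that gives interfaces a positive cost. This paper concerns the wells $A=\Id$ and $B=\Id+\kappa e_d\otimes e_d$, $\kappa>0$, and the energies
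\begin{equation}\label{eq:energy}
\E_\eps(y)=\int_\Omega\Big(\frac1{\eps^2}W(\nabla y)+\eps^2|\nabla^2y|^2+\eta^2\big(|\nabla^2y|^2-|\partial^2_{dd}y|^2\big)\Big)\,{\rm d}x,\qquad y\in H^2(\Omega;\R^d),
\end{equation}
where $d\ge2$, $\eta=\eps^{-1+\alpha}$, and $\alpha=1/(2d)$. Elastic strains are of order $\eps$, and interfaces have thickness of order $\eps^2$.

For $\eta=0$, sharp-interface limits were found by {\sc S.~Conti}, {\sc I.~Fonseca}, and {\sc G.~Leoni} \cite{CFL} without frame indifference, and by {\sc S.~Conti} and {\sc B.~Schweizer} \cite{CS1,CS2} with frame indifference in the plane. The passage to linear elasticity was carried out in \cite{DNP} for one well, and in \cite{ADLP} for several wells under a perturbation so strong that a single phase survives.

The model \eqref{eq:energy} is due to {\sc E.~Davoli} and {\sc M.~Friedrich}. They computed its sharp-interface limit in \cite{DF20} and combined it with linearization in \cite{DF}. Their limit depends on a laminate $y$, a displacement $u$, and a partition $\cP=\{P_j\}_j$ of $\Omega$ into horizontal slabs. The jumps of $u$ and the boundaries of $\cP$ record layers of the opposite phase that are too thin to appear in $y$. The limiting energy is
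\begin{equation}\label{eq:limit}
\E_0(y,u,\cP)=\frac12\int_\Omega D^2W(\nabla y)\nabla u:\nabla u\,{\rm d}x+K\cH^{d-1}(J_{\nabla y})+2K\cH^{d-1}\Big(\big(J_u\cup\bigcup\nolimits_j(\partial P_j\cap\Omega)\big)\setminus J_{\nabla y}\Big),
\end{equation}
with $K$ defined by a $d$-dimensional cell formula.

Their main result \cite[Theorem 1.3]{DF} states that $\E_\eps$ $\Gamma$-converges to $\E_0$. It assumes a growth condition and a Lipschitz condition on $W$. It also assumes a \emph{compatibility condition}, namely that two nearby transitions can be performed at cost $2K$, and they conjecture that this fails for some densities. Their proof, the only one we know of, combines a two-well rigidity estimate, a compactness theorem, an analysis of cell formulas for single and double transitions, and the gluing of local recovery sequences. We prove the following result without any of these tools. The precise statement is given in Section \ref{sec:model}.

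\begin{theorem}[Simplified main result]\label{thm:intro}
Let $\Omega$ be a bounded, strictly star-shaped Lipschitz domain with connected horizontal sections, and let $W$ satisfy {\rm H1.--H5.} Then $\E_\eps$ $\Gamma$-converges to $\E_0$ with respect to the convergence introduced in \cite{DF}. Moreover, $K$ is the geodesic distance
\begin{equation}\label{eq:Kstar}
K_*:=\inf\Big\{\int_0^12\sqrt{V(c)}\,|\dot c|\,{\rm d}t\colon\ c\in W^{1,1}((0,1);\R^d),\ c(0)=Ae_d,\ c(1)=Be_d\Big\},
\end{equation}
where $V(\xi):=W(e_1|\cdots|e_{d-1}|\xi)$ for $\xi\in\R^d$.
\end{theorem}

The proof rests on two observations about the restriction of $\nabla y$ to a vertical line. First, the last term in \eqref{eq:energy} controls $\partial_d\partial_iy$ for $i<d$. As $\eta\to\infty$, the first $d-1$ columns of $\nabla y$ are frozen along the line and only $\partial_dy$ can move. Hence every transition costs at least $K_*$, and one-dimensional profiles attain this cost.

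Second, consider a line that starts and ends in the same phase. Either $\nabla y$ comes close to the other phase, which costs $2K_*$, or it stays away from it. In the latter case the rescaled displacement is bounded in $H^1$ on the line, and no jump can form.

Several ingredients are taken from earlier work. Geodesic surface tensions are classical for fluids \cite{Modica,FT,Baldo}. For solids, one-dimensional profiles appear in \cite{CFL}, in \cite[Subsection 6.5]{DF}, and recently in \cite{DDFS}, where a geodesic lower bound is obtained by slicing. In those works their optimality comes from a structural assumption on $W$, whereas here it comes from the perturbation. Our recovery sequence is a global, vector-valued version of the double profile in \cite[Subsection 6.5]{DF}. Vertical slices are used in \cite[Section 5]{DF} to study jump heights. The dilation of star-shaped domains follows \cite{CS2,DF}, and the lower bound for the elastic term is the usual truncation argument \cite{FJM,DF}.

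Section \ref{sec:model} contains the setting and the statements. Theorem \ref{thm:intro} is proved in Sections \ref{sec:triples} and \ref{sec:gamma}, using only standard facts on Sobolev and $BV$ functions \cite{AFP}. Section \ref{sec:compact} is not needed for it. There we give a short proof of the compactness theorem of \cite{DF} and show that the compatibility condition always holds. No result of \cite{DF20,DF} is used in any proof.

\subsection{Notation}
We write $x=(x',x_d)$, denote by $\nabla'$ the gradient in $x'$, and by $\pi_d$ the projection onto the last coordinate. A dot is the derivative of a function of one variable. For a matrix $F$, $F'$ consists of its first $d-1$ columns. For $U\subset\R^d$ we let $U_t=\{x'\colon(x',t)\in U\}$. We set $(a,b)=\pi_d(\Omega)$, $m(t)=\cH^{d-1}(\Omega_t)$, and $\Omega(I)=\Omega\cap\{x_d\in I\}$. A \emph{slab} is a set $\Omega(I)$ with $I$ an open interval. The energy on a subset $U$ is $\E_\eps(y,U)$. As usual, $\eps\to0$ along an arbitrary sequence, and subsequences are not relabeled.

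\section{The model and main results}\label{sec:model}

\subsection{Assumptions}
Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain and $W\colon\R^{d\times d}\to[0,\infty)$. We keep the labels of \cite{DF}.
\begin{itemize}
\item[H1.] $W$ is continuous.
\item[H2.] $W(RF)=W(F)$ for all $R\in SO(d)$ and all $F$.
\item[H3.] $W(A)=W(B)=0$.
\item[H4.] $W(F)\ge c_1\dist^2(F,SO(d)\{A,B\})$ for some $c_1>0$.
\item[H5.] $W$ is of class $C^2$ in a neighborhood of $SO(d)\{A,B\}$.
\item[H8.] $\Omega_t$ is connected for every $t\in(a,b)$.
\end{itemize}
The conditions H6.\ and H7.\ of \cite{DF} are not needed. We call $\Omega$ \emph{strictly star-shaped} if, for some $x_0\in\Omega$, the open segment from $x_0$ to any boundary point lies in $\Omega$.

We set $\cQ(F,G)=\frac12D^2W(F)G:G$, which is nonnegative for $F$ in the wells. Let $Q=(-\frac12,\frac12)^d$, and let $y_0$ be the Lipschitz map with $y_0(0)=0$ and $\nabla y_0=A\chi_{\{x_d>0\}}+B\chi_{\{x_d<0\}}$. The constant in \eqref{eq:limit} is
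\begin{equation}\label{eq:K}
K=\inf\Big\{\liminf_{\eps\to0}\E_\eps(y^\eps,Q)\colon\ y^\eps\to y_0\text{ in }L^1(Q)\Big\}.
\end{equation}

\subsection{Limiting triples}
A \emph{triple} $(y,u,\cP)$ consists of
\begin{itemize}
\item a map $y\in H^1(\Omega;\R^d)$ with mean zero and $\nabla y\in BV(\Omega;R\{A,B\})$ for some $R\in SO(d)$;
\item a map $u\in SBV^2_{\rm loc}(\Omega;\R^d)$;
\item a Caccioppoli partition $\cP=\{P_j\}_j$ of $\Omega$,
\end{itemize}
such that $J_u$ and $\bigcup_j\partial P_j\cap\Omega$ lie in countably many horizontal hyperplanes. Partitions may have empty members, and their labeling plays no role. For $U,P\subset\Omega$ let $L_U(P)=U\cap\{x_d\in\pi_d(P)\}$. The next definition is \cite[Definition 3.5]{DF}.

\begin{definition}[Convergence]\label{def:conv}
We write $y^\eps\to(y,u,\cP)$ if there are rotations $R^\eps$, Caccioppoli partitions $\{P^\eps_j\}_j$, phases $M^\eps_j\in\{A,B\}$, and vectors $t^\eps_j$ such that, with
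\[
\Phi^\eps=\sum\nolimits_jM^\eps_j\chi_{P^\eps_j},\qquad u^\eps=\eps^{-1}\Big(y^\eps-\sum\nolimits_j(R^\eps M^\eps_jx+t^\eps_j)\chi_{P^\eps_j}\Big),
\]
the following hold.
\begin{itemize}
\item[(C1)] $\sup_\eps\cH^{d-1}(\bigcup_j\partial^*P^\eps_j)<\infty$.
\item[(C2)] For some $p\in(1,2)$ and all $U\subset\subset\Omega$,
\[
\sum\nolimits_j\min\big\{\cL^d(U\cap P^\eps_j),\,\cL^d(L_U(P^\eps_j)\setminus P^\eps_j)\big\}\le C_U\eps^p.
\]
\item[(C3)] $R^\eps\to R$, $P_j^\eps\to P_j$ in measure for all $j$, $y^\eps-\fint_\Omega y^\eps\to y$ in $H^1(\Omega)$, and $R^\eps\Phi^\eps\wk^*\nabla y$ in $BV(\Omega)$.
\item[(C4)] $|t^\eps_i-t^\eps_j|/\eps\to\infty$ whenever $i\ne j$, $P_i$ and $P_j$ have positive measure, and $\lim M^\eps_i=\lim M^\eps_j$.
\item[(C5)] $u^\eps\to u$ in measure, and $\nabla u^\eps=\eps^{-1}(\nabla y^\eps-R^\eps\Phi^\eps)\wk\nabla u$ in $L^2_{\rm loc}(\Omega)$.
\end{itemize}
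\end{definition}

The bound $\|\nabla y^\eps-R^\eps\Phi^\eps\|_{L^2(U)}\le C_U\eps$, listed separately in \cite{DF}, is contained in (C5). By H2., multiplying $y^\eps,t_j^\eps$ by $(R^\eps)^T$ and $y,u$ by $R^T$ changes none of the energies. \emph{In the proofs we therefore take $R^\eps=R=\Id$ whenever these rotations are given.}

\begin{definition}[Admissible triples]\label{def:adm}
A triple belongs to $\mathcal A$ if
\begin{itemize}
\item[(A1)] every $P_j$ of positive measure is a slab $\Omega(I_j)$, on which $\nabla y$ is a constant $RM_j$;
\item[(A2)] $u(x)=v(x)+\sigma(x_d)$, where $v\in H^1_{\rm loc}(\Omega;\R^d)$ and $\sigma$ is a step function with locally finitely many jumps in $(a,b)$;
\item[(A3)] the jumps $[\sigma](s)$, $s\in I_j$, are positive multiples of $Re_d$ if $M_j=A$, and negative multiples if $M_j=B$.
\end{itemize}
\end{definition}

For such a triple, let $S_y$ be the set of heights at which $\nabla y$ jumps, and $S_\cP\supset S_y$ the set of endpoints of the intervals $I_j$ in $(a,b)$. Let $S$ be the union of $S_\cP$ and the jump set of $\sigma$. Since $\cP$ is a Caccioppoli partition, $S$ is locally finite in $(a,b)$. With $\mu=1$ on $S_y$ and $\mu=2$ on $S\setminus S_y$, formula \eqref{eq:limit} becomes
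\begin{equation}\label{eq:limit2}
\E_0(y,u,\cP)=\int_\Omega\cQ(\nabla y,\nabla v)\,{\rm d}x+K\Theta,\qquad\Theta:=\sum\nolimits_{s\in S}\mu(s)m(s).
\end{equation}
We set $\E_0=+\infty$ outside $\mathcal A$.

\begin{proposition}[Structure of limits]\label{prop:structure}
Assume {\rm H8.} If $y^\eps\to(y,u,\cP)$, then $(y,u,\cP)\in\mathcal A$.
\end{proposition}

\begin{remark}[The class $\mathcal A$]
Definition \ref{def:adm} is \cite[Definition 3.9]{DF}, except that we spell out that each $P_j$ is a \emph{single} slab. This property is mentioned in the introduction of \cite{DF} but not in that definition. By Proposition \ref{prop:structure}, a triple without it is not the limit of any sequence, so the upper bound in \cite{DF} has to be read with this restriction as well.
\end{remark}

\subsection{$\Gamma$-convergence and compactness}
The next three statements make up Theorem \ref{thm:intro}.

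\begin{proposition}[Surface tension]\label{prop:K}
Under {\rm H1.--H4.}, $K=K_*>0$.
\end{proposition}

\begin{theorem}[Lower bound]\label{thm:liminf}
Assume {\rm H1.--H5.} and {\rm H8.} If $y^\eps\to(y,u,\cP)$, then $\liminf_{\eps\to0}\E_\eps(y^\eps)\ge\E_0(y,u,\cP)$.
\end{theorem}

\begin{theorem}[Upper bound]\label{thm:limsup}
Assume {\rm H1.--H5.} and {\rm H8.}, and let $\Omega$ be strictly star-shaped. For every $(y,u,\cP)\in\mathcal A$ with $\Theta<\infty$ there are $y^\eps\in H^2(\Omega;\R^d)$ with $y^\eps\to(y,u,\cP)$ and $\limsup_{\eps\to0}\E_\eps(y^\eps)\le\E_0(y,u,\cP)$.
\end{theorem}

For all other triples $\E_0=+\infty$, and the $\Gamma$-limsup inequality is trivial. The proofs of these three statements use only that $\eta\to\infty$ and $\eps\eta\to0$. The value of $\eta$ matters for the following complement, which recovers \cite[Theorem 3.3]{DF}.

\begin{theorem}[Compactness]\label{thm:compact}
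Assume {\rm H1.--H4.} and {\rm H8.} If $\sup_\eps\E_\eps(y^\eps)<\infty$, then a subsequence of $\{y^\eps\}_\eps$ converges to a triple.
\end{theorem}

Finally, let $D_h=(-\frac12,\frac12)^{d-1}\times(-h,h)$ and $y^A_{\rm dp}=-y^B_{\rm dp}=e_d\chi_{\{x_d>0\}}$. For $M\in\{A,B\}$, the double-profile energy of \cite{DF} is
\[
K^M_{\rm dp}=\sup_{h>0}\,\sup_{\{w_\eps\}}\,\inf\Big\{\limsup_{\eps\to0}\E_\eps(y^\eps,D_h)\colon\ \frac{y^\eps-Mx}{w_\eps}\to y^M_{\rm dp}\text{ in measure in }D_h\Big\},
\]
where $\{w_\eps\}$ ranges over positive sequences with $w_\eps\to0$ and $\liminf w_\eps/\eps>0$.

\begin{corollary}[Compatibility condition]\label{cor:dp}
Under {\rm H1.--H5.}, $K^A_{\rm dp}=K^B_{\rm dp}=2K$.
\end{corollary}

In this class of densities, the conjecture stated after \cite[Proposition 3.16]{DF} is thus false.

\section{Analysis of limiting triples}\label{sec:triples}

Given a measurable \emph{phase function} $M(\cdot)$ with values in $\{A,B\}$, the \emph{laminate}
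\[
z(x)=(x',0)+\int_0^{x_d}M(t)e_d\,{\rm d}t+{\rm const}
\]
has gradient $M(x_d)$. For $N\in\{A,B\}$ the map $z(x)-Nx$ depends on $x_d$ only, and its increment between heights $t_1<t_2$ is
\begin{equation}\label{eq:increment}
\pm\kappa\,\cL^1\big(\{t\in(t_1,t_2)\colon M(t)\ne N\}\big)\,e_d,\qquad\text{with $+$ if $N=A$ and $-$ if $N=B$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
As the boundaries of $\cP$ are horizontal, H8.\ gives $P_j=\Omega(I_j)$, up to null sets, for measurable sets $I_j$. We only consider those of positive measure. By (C3), $M^\eps_j$ equals a fixed phase $M_j$ for small $\eps$, and $\nabla y=M_j$ on $P_j$. Fix a Lipschitz domain $U\subset\subset\Omega$.

\emph{Step 1: Comparison with a laminate.} Consider the indices $j$ for which $M^\eps_j=B$ and the minimum in (C2) is attained by the second entry. Let $\Lambda^\eps$ be the union of the corresponding sets $\pi_d(P_j^\eps)$. Let $z^\eps$ be the laminate with phase $B$ exactly on $\Lambda^\eps$ and with $\int_U(y^\eps-z^\eps)=0$.

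Every point of $U$ where $\Phi^\eps\ne\nabla z^\eps$ belongs to one of the sets realizing the minima in (C2). Hence $\|\Phi^\eps-\nabla z^\eps\|_{L^1(U)}=o(\eps)$, and (C5) gives $\eps^{-1}\nabla(y^\eps-z^\eps)\wk\nabla u$ in $L^1(U)$. By the Poincar\'e inequality and the Rellich theorem, $\eps^{-1}(y^\eps-z^\eps)\to v$ in $L^1(U)$, where $v\in H^1(U)$ and $\nabla v=\nabla u$.

\emph{Step 2: Proof of {\rm (A2)} and {\rm (A3)}.} Define $\sigma^\eps_j(x_d)=\eps^{-1}(z^\eps(x)-M_jx-t^\eps_j)$. On $P^\eps_j$ we have $u^\eps=\eps^{-1}(y^\eps-z^\eps)+\sigma^\eps_j(x_d)$. Therefore $u-v=\sigma(x_d)$ in $U$ for some function $\sigma$, and along a subsequence $\sigma^\eps_j\to\sigma$ a.e.\ in $I_j\cap\pi_d(U)$ for all $j$.

Since $u-v\in SBV^2(U)$ has zero approximate gradient, $\sigma$ is a step function with locally finitely many jumps. The sign in (A3) follows from \eqref{eq:increment}. As $v$ is determined up to a constant by $\nabla v=\nabla u$, exhausting $\Omega$ gives (A2).

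\emph{Step 3: Proof of {\rm (A1)}.} Suppose that $I_j$ is not an interval up to a null set. For large $U$ there are then points $t_1<t_2$ of $I_j\cap\pi_d(U)$ at which $\sigma^\eps_j$ converges, and an index $i\ne j$ with $\cL^1(I_i\cap(t_1,t_2))>0$. By the monotonicity in \eqref{eq:increment}, $\sigma^\eps_j$ is bounded on $[t_1,t_2]$. Hence
\[
\sigma^\eps_j(x_d)-\sigma^\eps_i(x_d)=\eps^{-1}\big((M_i-M_j)x+t^\eps_i-t^\eps_j\big)
\]
is bounded in $\eps$ for a.e.\ $x_d\in I_i\cap(t_1,t_2)$. Comparing two such heights gives $M_i=M_j$, and then $|t^\eps_i-t^\eps_j|\le C\eps$. This contradicts (C4).
\end{proof}

\section{Derivation of the limiting energy}\label{sec:gamma}

For a bounded interval $I$ and $F\in H^1(I;\R^{d\times d})$ we define the \emph{line energy}
\[
e_\eps(F,I)=\int_I\Big(\frac1{\eps^2}W(F)+\eps^2|\dot Fe_d|^2+\eta^2|\dot F'|^2\Big)\,{\rm d}t.
\]
If $y\in H^2(\omega\times I;\R^d)$, then $\nabla y(x',\cdot)\in H^1(I)$ for a.e.\ $x'\in\omega$, and
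\begin{equation}\label{eq:fubini}
\E_\eps(y,\omega\times I)\ge\int_\omega e_\eps(\nabla y(x',\cdot),I)\,{\rm d}x'.
\end{equation}
Both bounds rest on one-dimensional lemmas. These, and Proposition \ref{prop:K}, are proved in Subsection \ref{sub:1d}.

\begin{lemma}[Cost of a transition]\label{lem:cost}
Let $I_\eps$ be intervals of uniformly bounded length and let $F_\eps\in H^1(I_\eps;\R^{d\times d})$. If the values of $F_\eps$ at one endpoint converge to $A$ and those at the other endpoint converge to $B$, then $\liminf_{\eps\to0}e_\eps(F_\eps,I_\eps)\ge K_*$.
\end{lemma}

\begin{lemma}[Almost optimal profiles]\label{lem:profile}
Let $\gamma_0=Ae_d\chi_{(-\infty,0)}+Be_d\chi_{(0,\infty)}$. For every $n\ge1$ there is a Lipschitz curve $\gamma_n\colon\R\to\R^d$, equal to $\gamma_0$ outside an interval $[-\ell_n,\ell_n]$, such that
\[
\int_\R\big(V(\gamma_n)+|\dot\gamma_n|^2\big)\,{\rm d}t\le\Big(1+\frac1{2n}\Big)K_*,\qquad\int_\R|\gamma_n-\gamma_0|^2\,{\rm d}t\le C,
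\]
with $C$ independent of $n$.
\end{lemma}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:liminf}]
The limit lies in $\mathcal A$ by Proposition \ref{prop:structure}. We pass to a subsequence that realizes the liminf and along which $\nabla y^\eps$, $u^\eps$, and all $\chi_{P^\eps_j}$ converge a.e.\ in $\Omega$.

\emph{Step 1: Elastic energy.} Let $U\subset\subset\Omega$, and let $\chi_\eps$ be the indicator function of $\{\Phi^\eps=\nabla y\}\cap\{|\nabla u^\eps|\le\eps^{-1/2}\}$. Then $\chi_\eps\to1$ in measure in $U$, so $\chi_\eps\nabla u^\eps\wk\nabla u$ in $L^2(U)$. Taylor expansion at $A$ and $B$ gives
\[
\eps^{-2}W(\nabla y^\eps)\ge\cQ(\nabla y,\chi_\eps\nabla u^\eps)-o(1)|\nabla u^\eps|^2
\]
uniformly in $U$. By convexity of $\cQ(\nabla y,\cdot)$,
\begin{equation}\label{eq:bulk}
\liminf_{\eps\to0}\E_\eps(y^\eps,U)\ge\int_U\cQ(\nabla y,\nabla u)\,{\rm d}x.
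\end{equation}

\emph{Step 2: Single transitions.} Let $s\in S$ and $D=\omega\times I\subset\subset\Omega$, where $\omega$ is open and $I$ is an open interval with $I\cap S=\{s\}$. We claim that
\begin{equation}\label{eq:surface}
\liminf_{\eps\to0}\E_\eps(y^\eps,D)\ge\mu(s)K_*\cH^{d-1}(\omega).
\end{equation}
For a.e.\ $x'\in\omega$ we have $y^\eps(x',\cdot)\in H^2(I)$, $F_\eps:=\nabla y^\eps(x',\cdot)\in H^1(I)$, and $v(x',\cdot)\in H^1(I)$, and the pointwise convergences above hold a.e.\ on $\{x'\}\times I$. Fix such an $x'$, and points $t_-<s<t_+$ in $I$ with $F_\eps(t_\pm)\to\nabla y(x',t_\pm)$. If $s\in S_y$, Lemma \ref{lem:cost} gives $\liminf e_\eps(F_\eps,I)\ge K_*$. Then \eqref{eq:surface} follows from \eqref{eq:fubini} and Fatou's lemma.

\emph{Step 3: Double transitions.} Let $s\notin S_y$. Then $\nabla y$ equals one phase $M$ in $D$, and we call the other phase $N$. We show that for every $\delta>0$
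\begin{equation}\label{eq:double}
\liminf_{\eps\to0}\Big(e_\eps(F_\eps,I)+\delta\int_I|\nabla u^\eps(x',t)|^2\,{\rm d}t\Big)\ge2K_*.
\end{equation}
Since $\nabla u^\eps$ is bounded in $L^2(D)$, Fatou's lemma and $\delta\to0$ then give \eqref{eq:surface}.

Pass to a subsequence realizing the liminf in \eqref{eq:double}, which we may assume to be finite. It suffices to prove that
\begin{equation}\label{eq:visit}
\min\nolimits_{[t_-,t_+]}|F_\eps-N|\to0.
\end{equation}
Indeed, Lemma \ref{lem:cost} then applies on both sides of a minimum point.

If \eqref{eq:visit} fails, then $|F_\eps-N|\ge c>0$ on $[t_-,t_+]$ along a further subsequence. Distinguishing the cases $\Phi^\eps=M$ and $\Phi^\eps=N$, we get on this interval
\[
|F_\eps-M|\le(1+\kappa/c)\,|F_\eps-\Phi^\eps(x',\cdot)|=(1+\kappa/c)\,\eps\,|\nabla u^\eps(x',\cdot)|.
\]
Let $P_i$ and $P_j$ be the components just below and just above the height $s$. The functions
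\[
f_\eps(t)=\eps^{-1}\big(y^\eps(x',t)-M(x',t)-t^\eps_i\big)
\]
have derivative $\eps^{-1}(F_\eps-M)e_d$, which is therefore bounded in $L^2(t_-,t_+)$. For a.e.\ $t$, and for $\eps$ small depending on $t$,
\[
f_\eps(t)=u^\eps(x',t)\quad\text{if }t<s,\qquad f_\eps(t)=u^\eps(x',t)+\eps^{-1}(t^\eps_j-t^\eps_i)\quad\text{if }t>s.
\]
By the first identity, $f_\eps$ is bounded in $H^1(t_-,t_+)$, so a subsequence converges uniformly to a continuous function $f$. If $i\ne j$, the second identity contradicts (C4). If $i=j$, then $u(x',\cdot)=f$ a.e.\ in $(t_-,t_+)$, although $\sigma$ jumps at $s\in S\setminus S_\cP$. This proves \eqref{eq:visit}.

\emph{Step 4: Conclusion.} Apply \eqref{eq:surface} to disjoint cylinders around finitely many heights in $S$, and \eqref{eq:bulk} to the part of a set $U\subset\subset\Omega$ outside these cylinders. Let the heights of the cylinders tend to zero, and then exhaust the sections $\Omega_s$, the set $S$, and $\Omega$. As $K_*=K$, we obtain the lower bound \eqref{eq:limit2}.
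\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:limsup}]
Let $\Omega$ be strictly star-shaped with respect to the origin, and write $\nabla y=M(x_d)$. In Steps 1--3 we fix $n\ge1$, set $\rho=1+1/n$, and take $\eps$ small depending on $n$.

\emph{Step 1: Dilation.} We have $\overline\Omega\subset\rho\Omega$. Hence $S_n=\{s\in S\colon\rho s\in(a,b)\}$ is finite. Moreover, with $h_n=\dist(\overline\Omega,\R^d\setminus\rho\Omega)>0$, we have $\Omega_t\subset\rho\Omega_s$ if $|t-\rho s|<h_n$, so that
\begin{equation}\label{eq:area}
m(t)\le\rho^{d-1}m(s)\qquad\text{for }|t-\rho s|<h_n.
\end{equation}
Since $\rho v(\cdot/\rho)\in H^1(\Omega)$, we can choose $v_n\in C^\infty(\overline\Omega;\R^d)$ with $\|v_n-\rho v(\cdot/\rho)\|_{H^1(\Omega)}\le1/n$ and
\begin{equation}\label{eq:vn}
\int_\Omega\cQ(M(x_d/\rho),\nabla v_n)\,{\rm d}x\le\rho^d\int_\Omega\cQ(\nabla y,\nabla v)\,{\rm d}x+\frac1n.
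\end{equation}
In particular, $v_n\to v$ in $H^1_{\rm loc}(\Omega)$ as $n\to\infty$.

\emph{Step 2: Construction.} To each $s\in S_n\setminus S_y$ we attach the \emph{layer} $(\rho s,\rho s+w_\eps(s))$, where
\[
w_\eps(s)=\eps\,|[\sigma](s)|/\kappa\quad\text{if }s\notin S_\cP,\qquad w_\eps(s)=\sqrt\eps\quad\text{if }s\in S_\cP.
\]
Let $M^\eps(t)$ be the phase opposite to $M(t/\rho)$ on the layers, and $M^\eps(t)=M(t/\rho)$ elsewhere in $(a,b)$. Thus $M^\eps$ has exactly $\mu(s)$ jump points near $\rho s$ for each $s\in S_n$, and their mutual distances are much larger than $\eps^2$.

On the \emph{transition zone} $|t-\tau|\le\ell_n\eps^2$ around a jump point $\tau$, set $\xi^\eps(t)=\gamma_n(\pm(t-\tau)/\eps^2)$. The sign is $+$ if the jump is from $A$ to $B$, and $-$ otherwise. Elsewhere set $\xi^\eps=M^\eps e_d$. With $z^\eps$ a laminate with phase function $M^\eps$, we define
\begin{equation}\label{eq:recovery}
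y^\eps(x)=z^\eps(x)+r^\eps(x_d)+\eps v_n(x),\qquad r^\eps(t)=\int_0^t(\xi^\eps-M^\eps e_d)\,{\rm d}t'.
\end{equation}
Then $\nabla y^\eps=(e_1|\cdots|e_{d-1}|\xi^\eps(x_d))+\eps\nabla v_n$ is Lipschitz, so $y^\eps\in H^2(\Omega;\R^d)$. We have $|r^\eps|\le C_n\eps^2$. By \eqref{eq:area} and Lemma \ref{lem:profile},
\begin{equation}\label{eq:uniform}
\sum\nolimits_\tau m(\tau)+\eps^{-2}\int_\Omega|\dot r^\eps(x_d)|^2\,{\rm d}x\le C\Theta,
\end{equation}
where $C$ does not depend on $n$.

\emph{Step 3: Energy.} Outside the transition zones $\nabla y^\eps=M^\eps(x_d)+\eps\nabla v_n$. By Taylor expansion, the contribution of $\eps^{-2}W(\nabla y^\eps)$ from this region converges to the left-hand side of \eqref{eq:vn}. The zones have volume $O(\eps^2)$, and on them $W(\nabla y^\eps)=V(\xi^\eps)+o(1)$ uniformly, by continuity of $W$.

Next, $\nabla^2y^\eps=\dot\xi^\eps\otimes e_d\otimes e_d+\eps\nabla^2v_n$. The anisotropic term is therefore $O(\eps^2\eta^2)=o(1)$, and $\eps\|\nabla^2y^\eps\|_{L^2(\Omega)}=\eps\|\dot\xi^\eps(x_d)\|_{L^2(\Omega)}+o(1)$. Finally, on each zone the integral of $\eps^{-2}V(\xi^\eps)+\eps^2|\dot\xi^\eps|^2$ in $t$ equals $\int_\R(V(\gamma_n)+|\dot\gamma_n|^2)$. Using \eqref{eq:area} and \eqref{eq:vn}, we find for small $\eps$
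\begin{equation}\label{eq:upper}
\E_\eps(y^\eps)\le\rho^d\int_\Omega\cQ(\nabla y,\nabla v)\,{\rm d}x+\Big(1+\frac1{2n}\Big)\rho^{d-1}K_*\Theta+\frac2n.
\end{equation}

\emph{Step 4: Convergence.} Now let $n=n(\eps)\to\infty$ so slowly that Steps 2 and 3 apply, and that $\eps^{-1}\|r^\eps\|_\infty$, $\eps\|\nabla v_n\|_\infty$, and the total length of all layers and zones tend to zero. Then \eqref{eq:upper} gives the energy bound. It remains to check (C1)--(C5).

Take $R^\eps=\Id$. Let $P^\eps_j$ be $\Omega(\rho I_j)$ with the layers removed, and let $M_j^\eps=M_j$. The layers of phase $A$ and those of phase $B$ form two further components, with translation $0$ and empty limit. Thus $\Phi^\eps=M^\eps(x_d)$. By \eqref{eq:increment} and (A3), the map $z^\eps-M_jx$ changes by exactly $\eps[\sigma](s)$ across the layer attached to $s\in I_j$. So there are vectors $t^\eps_j$ with
\begin{equation}\label{eq:tj}
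z^\eps(x)=M_jx+t^\eps_j+\eps\sigma(x_d/\rho)\qquad\text{on }P^\eps_j.
\end{equation}

Condition (C1) follows from \eqref{eq:uniform}. In (C2) all second entries vanish, since every component has the form $\Omega(I)$. Condition (C3) follows from $M^\eps\to M$ in measure, \eqref{eq:recovery}, \eqref{eq:uniform}, and the Poincar\'e inequality.

Off the layers, $u^\eps=v_n+\sigma(x_d/\rho)+\eps^{-1}r^\eps(x_d)$, so $u^\eps\to u$ in measure. Moreover, $\nabla u^\eps=\nabla v_n+\eps^{-1}\dot r^\eps\otimes e_d$ in $\Omega$. The last term is bounded in $L^2(\Omega)$ by \eqref{eq:uniform} and is supported in sets of vanishing measure, so it tends weakly to zero. This gives (C5).

For (C4), let $i\ne j$ with $M_i=M_j$, and fix heights $q_i\in I_i\setminus S$ and $q_j\in I_j\setminus S$. Between them lies either a slab of the opposite phase or a point of $S_\cP\setminus S_y$. In both cases, for small $\eps$, $M^\eps\ne M_j$ on a set of length at least $\sqrt\eps$ between $q_i$ and $q_j$. Now \eqref{eq:increment} and \eqref{eq:tj} give $|t^\eps_i-t^\eps_j|\ge\kappa\sqrt\eps-O(\eps)$.
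\end{proof}

\subsection{One-dimensional profiles}\label{sub:1d}
The last column of a rotation is the cross product of the others, so $|R-\Id|\le C|R'-\Id'|$ for $R\in SO(d)$. Consequently,
\begin{equation}\label{eq:algebra}
\dist(F,\{A,B\})\le C\dist(F,SO(d)\{A,B\})+C|F'-\Id'|.
\end{equation}
By H4., this yields $V(\xi)\ge c\dist^2(\xi,\{Ae_d,Be_d\})$. Let $\mathsf d(\xi,\zeta)$ be the infimum in \eqref{eq:Kstar} with endpoints $\xi$ and $\zeta$. Then $\mathsf d$ is a continuous metric, $\mathsf d(Ae_d,\xi)\to\infty$ as $|\xi|\to\infty$, and $K_*=\mathsf d(Ae_d,Be_d)>0$.

\begin{proof}[Proof of Lemma \ref{lem:cost}]
We may assume that the line energies are bounded. Then $\|\dot F_\eps'\|_{L^2(I_\eps)}\le C/\eta\to0$, so $F'_\eps\to\Id'$ uniformly on $I_\eps$. For small $\delta>0$, the set
\[
Z=\{\xi\colon\delta\le\mathsf d(Ae_d,\xi)\le K_*-\delta\}
\]
is compact and $V>0$ on $Z$. The curve $\xi_\eps=F_\eps e_d$ is continuous. For small $\eps$ there is thus a subinterval $J_\eps$ on which $\xi_\eps\in Z$, and at whose endpoints $\mathsf d(Ae_d,\xi_\eps)$ equals $\delta$ and $K_*-\delta$. By uniform continuity, $W(F_\eps)\ge(1-\delta)^2V(\xi_\eps)$ on $J_\eps$ for small $\eps$. Therefore
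\[
e_\eps(F_\eps,I_\eps)\ge\int_{J_\eps}2\sqrt{W(F_\eps)}\,|\dot\xi_\eps|\,{\rm d}t\ge(1-\delta)(K_*-2\delta).
\]
We conclude by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
Take an almost optimal curve in \eqref{eq:Kstar} and reparametrize it so that $|\dot\gamma|=\sqrt{V(\gamma)+\delta}$. The parameter interval is bounded, and
\[
\int\big(V(\gamma)+|\dot\gamma|^2\big)\,{\rm d}t\le\int2\sqrt{V(\gamma)+\delta}\,|\dot\gamma|\,{\rm d}t.
\]
The right-hand side does not depend on the parametrization, so it is close to $K_*$ for small $\delta$. Extending by constants gives $\gamma_n$ with the first estimate.

Translate $\gamma_n$ so that each half-line carries half of its energy, hence at most $\frac34K_*$. For $t<0$ we then have $\mathsf d(\gamma_n(t),Be_d)\ge K_*/4$, so $|\gamma_n(t)-Be_d|\ge c$ with $c>0$ independent of $n$. It follows that $|\gamma_n-Ae_d|^2\le CV(\gamma_n)$ on $(-\infty,0)$. The half-line $(0,\infty)$ is treated in the same way, and the second estimate follows.
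\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:K}]
The competitors $y^\eps(x)=(x',0)+\int_0^{x_d}\gamma_n(-t/\eps^2)\,{\rm d}t$ show that $K\le K_*$.

Conversely, let $y^\eps\to y_0$ in $L^1(Q)$ with bounded energy. By H4., $\nabla y^\eps\wk\nabla y_0$ in $L^2(Q)$. Since $\nabla'y^\eps$ is bounded in $H^1(Q)$, it converges strongly to $\Id'$. By \eqref{eq:algebra},
\[
\nabla y^\eps=A+\chi_\eps(B-A)+o(1)\qquad\text{in }L^2(Q)
\]
for suitable indicator functions $\chi_\eps$. Their weak limit $\chi_{\{x_d<0\}}$ is again an indicator function, so they converge strongly. Hence $\nabla y^\eps\to\nabla y_0$ a.e.\ along a subsequence. Lemma \ref{lem:cost}, \eqref{eq:fubini}, and Fatou's lemma give $\liminf\E_\eps(y^\eps,Q)\ge K_*$.
\end{proof}

This completes the proof of Theorem \ref{thm:intro}.

\section{Compactness and the compatibility condition}\label{sec:compact}

Here we use one deep result, the estimate of {\sc G.~Friesecke}, {\sc R.~D.~James}, and {\sc S.~M\"uller} \cite[Theorem 3.1]{FJM}. For a cube $Q$ there is a constant $C$ such that every $z\in H^1(Q;\R^d)$ admits $R\in SO(d)$ with
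\begin{equation}\label{eq:FJM}
\|\nabla z-R\|_{L^2(Q)}\le C\|\dist(\nabla z,SO(d))\|_{L^2(Q)}.
\end{equation}

\subsection{Two-well rigidity}
Part (i) of the next lemma is the estimate of \cite{DF20}, proved there by means of rigidity for incompatible fields. We instead remove the second well by a bi-Lipschitz change of variables, a device familiar from prestrained elasticity, see e.g.\ \cite{LRR}.

\begin{lemma}[Rigidity and flatness]\label{lem:rigid}
In the setting of Theorem \ref{thm:compact} there are rotations $R^\eps$, sets $T^\eps\subset\Omega$ of uniformly bounded perimeter, and sets $\Lambda^\eps\subset(a,b)$ with the following properties. For $\Phi^\eps=A+\chi_{T^\eps}(B-A)$ and every $U\subset\subset\Omega$,
\begin{itemize}
\item[(i)] $\|\nabla y^\eps-R^\eps\Phi^\eps\|_{L^2(U)}\le C_U\eps$;
\item[(ii)] $\int_a^b\int_{U_t}\int_{U_t}|\chi_{T^\eps}(x',t)-\chi_{T^\eps}(w',t)|\,{\rm d}x'\,{\rm d}w'\,{\rm d}t\le C_U\eps^{2-\alpha}$;
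\item[(iii)] $\int_U|\chi_{T^\eps}(x)-\chi_{\Lambda^\eps}(x_d)|\,{\rm d}x\le C_U\eps^{2-\alpha}$, and $\chi_{\Lambda^\eps}$ has at most $C_U$ jumps in $\pi_d(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: A phase field.} Let $\varphi=\phi(|\partial_dy^\eps|)$, where $\phi=0$ below $1+\kappa/3$, $\phi=1$ above $1+2\kappa/3$, and $\phi$ is affine in between. Set $\Phi_\varphi=A+\varphi(B-A)$. If $RM$ is a point of the wells nearest to $\nabla y^\eps$, then $|\Phi_\varphi-M|\le C|\nabla y^\eps-RM|$. By H4.,
\[
\|\dist(\nabla y^\eps,SO(d)\Phi_\varphi)\|_{L^2(\Omega)}\le C\eps,\qquad\cL^d(\{0<\varphi<1\})\le C\eps^2.
\]
As $\nabla\varphi=0$ a.e.\ outside $\{0<\varphi<1\}$, the energy bound and H\"older's inequality give
\begin{equation}\label{eq:phi}
\|\nabla\varphi\|_{L^1(\Omega)}\le C,\qquad\|\nabla'\varphi\|_{L^2(\Omega)}\le C\eps^{1-\alpha},\qquad\|\nabla'\varphi\|_{L^1(\Omega)}\le C\eps^{2-\alpha}.
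\end{equation}
By the coarea formula, some superlevel set $T^\eps=\{\varphi>\theta\}$, $0<\theta<1$, has perimeter at most $C$. Moreover, $\|\chi_{T^\eps}-\varphi\|_{L^2}^2\le\|\chi_{T^\eps}-\varphi\|_{L^1}\le C\eps^2$.

\emph{Step 2: Proof of {\rm (i)}.} Let $Q$ be a paraxial cube, centered without restriction at $0$, with $2Q\subset\Omega$. Let $\tilde\varphi$ be the mollification of $\varphi$ in the variables $x'$ at scale $\eps^\alpha$, and set
\[
\Psi(x)=x+\kappa e_d\int_0^{x_d}\tilde\varphi(x',t)\,{\rm d}t,\qquad x\in Q.
\]
By \eqref{eq:phi},
\[
\|\tilde\varphi-\varphi\|_{L^2(Q)}\le\eps^\alpha\|\nabla'\varphi\|_{L^2}\le C\eps,\qquad|\nabla'\Psi_d|\le C\eps^{-\alpha(d-1)}\|\nabla'\varphi\|_{L^1}\le C\eps^{3/2}.
\]
Thus $\|\nabla\Psi-\Phi_\varphi\|_{L^2(Q)}\le C\eps$. Since $\Psi$ preserves $x'$ and $1\le\partial_d\Psi_d\le1+\kappa$, it is uniformly bi-Lipschitz, and $\Psi(\hat Q)\subset Q\subset\Psi(Q)$ for $\hat Q=(1+\kappa)^{-1}Q$.

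The chain rule shows that $z=y^\eps\circ\Psi^{-1}$ satisfies $\|\dist(\nabla z,SO(d))\|_{L^2(Q)}\le C\eps$. Applying \eqref{eq:FJM} and changing variables back, we get $\|\nabla y^\eps-R\Phi^\eps\|_{L^2(\hat Q)}\le C\eps$ for some rotation $R$. The rotations of two overlapping cubes $\hat Q$ differ by at most $C\eps$. Since $\Omega$ is connected, (i) holds with $R^\eps$ the rotation of one fixed cube.

\emph{Step 3: Proof of {\rm (ii)} and {\rm (iii)}.} By H8.\ and compactness, $\pi_d(\overline U)$ is covered by finitely many intervals $I$ for which $U\cap\{x_d\in I\}\subset\omega\times I\subset\Omega$ with a connected Lipschitz set $\omega$. The $L^1$-Poincar\'e inequality on $\omega$ and \eqref{eq:phi} give (ii) for $\varphi$, hence for $\chi_{T^\eps}$.

Split $(a,b)$ into a locally finite family of intervals $J_k$ admitting balls $\omega_k$ with $\omega_k\times J_k\subset\subset\Omega$. By (ii), the perimeter bound, and Chebyshev's inequality, there is $w_k'\in\omega_k$ such that $\chi_{T^\eps}(w'_k,\cdot)$ has at most $C_k$ jumps in $J_k$ and
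\[
\int_{\omega_k\times J_k}|\chi_{T^\eps}(x',t)-\chi_{T^\eps}(w_k',t)|\,{\rm d}x'\,{\rm d}t\le C_k\eps^{2-\alpha}.
\]
Define $\chi_{\Lambda^\eps}=\chi_{T^\eps}(w'_k,\cdot)$ on $J_k$. Then (iii) follows from the triangle inequality and from (ii), applied to a set containing $U$ and the finitely many relevant cylinders $\omega_k\times J_k$.
\end{proof}

\subsection{Compactness}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Along a subsequence $R^\eps$ converges, and we normalize to $R^\eps=\Id$.

\emph{Step 1: Limits of deformations.} Let $z^\eps$ be a laminate with phase $B$ exactly on $\Lambda^\eps$. By Lemma \ref{lem:rigid}(iii) and a diagonal argument, there are a locally finite set $\Sigma\subset(a,b)$ and, for each component $J$ of $(a,b)\setminus\Sigma$, a phase $M_J$ and vectors $t_J^\eps$ such that
\[
z^\eps(x)=M_Jx+t^\eps_J\qquad\text{for $x_d$ in any given compact subset of $J$ and small $\eps$.}
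\]
By (i) and (iii), $\Phi^\eps$ and $\nabla y^\eps$ converge in measure to the field equal to $M_J$ on $\Omega(J)$. By H4.\ and the perimeter bound, this field is a gradient $\nabla y\in BV(\Omega)$, and the convergences of $y^\eps$ and $\Phi^\eps$ in (C3) hold.

We argue as in Step 1 of the proof of Proposition \ref{prop:structure}. With a suitable additive constant in $z^\eps$, and along a subsequence, there is $v\in H^1_{\rm loc}(\Omega;\R^d)$ such that
\begin{equation}\label{eq:v}
\eps^{-1}(y^\eps-z^\eps)\to v\quad\text{in }L^1_{\rm loc}(\Omega),\qquad\eps^{-1}(\nabla y^\eps-\Phi^\eps)\wk\nabla v\quad\text{in }L^2_{\rm loc}(\Omega).
\end{equation}

\emph{Step 2: The limiting partition and displacement.} Along a further subsequence, each quotient $(t^\eps_J-t^\eps_{\tilde J})/\eps$ either converges or tends to infinity in norm. Call $J$ and $\tilde J$ equivalent if it converges and $M_J=M_{\tilde J}$. For each equivalence class $j$, let $P_j$ be the union of its slabs, and let $M_j,t^\eps_j$ be the data of one of its members. Then (C4) holds by construction. On a slab $\Omega(J)\subset P_j$ we set $u=v+\lim(t^\eps_J-t^\eps_j)/\eps$.

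We check that $\cP=\{P_j\}_j$ has finite perimeter. Let $s\in\Sigma$ separate two inequivalent intervals, and let $\omega\times I\subset\subset\Omega$ with $I$ an open interval around $s$. By \eqref{eq:increment}, both $I\cap\Lambda^\eps$ and $I\setminus\Lambda^\eps$ have length at least $\eps$ for small $\eps$. By (iii), $\chi_{T^\eps}(x',\cdot)$ can then be constant on $I$ only for $x'$ in a subset of $\omega$ of measure $O(\eps^{1-\alpha})$. Thus $\Per(T^\eps;\omega\times I)\ge\cH^{d-1}(\omega)-o(1)$. Summing over disjoint cylinders bounds the sum of $m(s)$ over all such $s$. Hence $(y,u,\cP)$ is a triple.

\emph{Step 3: The partitions at level $\eps$.} We use the cutting device from the proof of \cite[Proposition 4.2]{DF}. By the coarea formula for $\dist(\cdot,\partial\Omega)$, there are open sets $U_n\subset\subset\Omega$ of uniformly bounded perimeter increasing to $\Omega$. Let $n=n(\eps)\to\infty$ so slowly that the constant in (ii) for $U_n$ is at most $\eps^{-1/8}$.

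For $M\in\{A,B\}$ set $F=U_n\cap\{\Phi^\eps=M\}$, $f(t)=\cH^{d-1}(F_t)$, and $g(t)=\cH^{d-1}((U_n\setminus F)_t)$. Since $\alpha\le1/4$, (ii) gives $\int fg\,{\rm d}t\le\eps^{13/8}$. Moreover, $|Df|(\R)\le\Per(F)\le C$. By the coarea formula there is $\lambda\in(\eps^{1/8},2\eps^{1/8})$ such that $\{f>\lambda\}$ is, up to a null set, a union of intervals with at most $C\eps^{-1/8}$ endpoints. Let $G_M=F\cap\{f(x_d)>\lambda\}$. At each endpoint the trace of $F\setminus G_M$ has area at most $\lambda$, so $\Per(G_M)\le C$.

Let $U\subset\subset\Omega$ and $\eps$ be small. Then $U\subset U_n$, and $f+g\ge2\lambda$ on $\pi_d(U)$. Hence
\begin{equation}\label{eq:cut}
\cL^d(L_U(G_M)\setminus G_M)+\cL^d(U\cap F\setminus G_M)\le\int_{\{f>\lambda\}}g\,{\rm d}t+\int_{\{g\ge\lambda\}}f\,{\rm d}t\le2\eps^{3/2}.
\end{equation}
Define $P^\eps_j=P_j\cap G_{M_j}$, with phase $M_j$. For each $M\in\{A,B\}$, add the components $G_M\cap\{\nabla y\ne M\}$ and $\{\Phi^\eps=M\}\setminus G_M$, with phase $M$ and translation $0$. The measure of these four sets tends to zero, so $P^\eps_j\to P_j$.

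Condition (C1) follows from the perimeter bounds. The components inside $G_M$ are its intersections with disjoint sets of heights, so \eqref{eq:cut} gives (C2) with $p=3/2$. Finally, (C5) follows from \eqref{eq:v} and the definition of $u$.
\end{proof}

\subsection{Double profiles}

\begin{proof}[Proof of Corollary \ref{cor:dp}]
Fix $M$, $h$, and $\{w_\eps\}$. Use \eqref{eq:recovery} on $D_h$ with $v_n=0$ and $z^\eps(0)=0$, where $M^\eps$ differs from $M$ only on the layer $(0,w_\eps/\kappa)$. Since $r^\eps=O(\eps^2)=o(w_\eps)$, formula \eqref{eq:increment} shows that this is a competitor. Its energy is at most $(2+1/n)K$. Thus $K^M_{\rm dp}\le2K$.

Conversely, take a competitor with bounded energy. By Theorem \ref{thm:compact}, a subsequence converges to a triple on $D_h$, and $\nabla y=M$. We may assume that $\eps/w_\eps\to\beta\in[0,\infty)$. Suppose that $0\notin S$. Then near $\{x_d=0\}$ we have $u\in H^1_{\rm loc}$, and $\eps^{-1}(y^\eps-a^\eps)\to u$ in measure for some affine maps $a^\eps$. So the affine maps $(a^\eps-Mx)/w_\eps$ converge in measure to $y^M_{\rm dp}-\beta u$. This is impossible, because the latter function has a jump. Hence $0\in S\setminus S_y$, and Theorem \ref{thm:liminf} gives $K^M_{\rm dp}\ge2K$.
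\end{proof}

\begin{thebibliography}{99}
\bibitem{ADLP} R.~Alicandro, G.~Dal Maso, G.~Lazzaroni, M.~Palombaro, \emph{Derivation of a linearised elasticity model from singularly perturbed multiwell energy functionals}, Arch. Ration. Mech. Anal. 230 (2018), 1--45.
\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{Baldo} S.~Baldo, \emph{Minimal interface criterion for phase transitions in mixtures of Cahn--Hilliard fluids}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 67--90.
\bibitem{CFL} S.~Conti, I.~Fonseca, G.~Leoni, \emph{A $\Gamma$-convergence result for the two-gradient theory of phase transitions}, Comm. Pure Appl. Math. 55 (2002), 857--936.
\bibitem{CS1} S.~Conti, B.~Schweizer, \emph{Rigidity and Gamma convergence for solid-solid phase transitions with $SO(2)$ invariance}, Comm. Pure Appl. Math. 59 (2006), 830--868.
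\bibitem{CS2} S.~Conti, B.~Schweizer, \emph{A sharp-interface limit for a two-well problem in geometrically linear elasticity}, Arch. Ration. Mech. Anal. 179 (2006), 413--452.
\bibitem{DNP} G.~Dal Maso, M.~Negri, D.~Percivale, \emph{Linearized elasticity as $\Gamma$-limit of finite elasticity}, Set-Valued Anal. 10 (2002), 165--183.
\bibitem{DDFS} E.~Davoli, J.~Deutsch, M.~Friedrich, K.~Stinson, \emph{Solid-solid phase transitions with space-dependent wells}, arXiv:2607.15133.
\bibitem{DF20} E.~Davoli, M.~Friedrich, \emph{Two-well rigidity and multidimensional sharp-interface limits for solid-solid phase transitions}, Calc. Var. Partial Differential Equations 59 (2020), Paper No.~44.
\bibitem{DF} E.~Davoli, M.~Friedrich, \emph{Two-well linearization for solid-solid phase transitions}, J. Eur. Math. Soc. 27 (2025), 615--707. Statements are numbered as in the May 2020 version, arXiv:2005.03892.
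\bibitem{FT} I.~Fonseca, L.~Tartar, \emph{The gradient theory of phase transitions for systems with two potential wells}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 89--102.
\bibitem{FJM} G.~Friesecke, R.~D.~James, S.~M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.
\bibitem{LRR} M.~Lewicka, A.~Raoult, D.~Ricciotti, \emph{Plates with incompatible prestrain of higher order}, arXiv:1503.08845.
\bibitem{Modica} L.~Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Ration. Mech. Anal. 98 (1987), 123--142.
\end{thebibliography}

\end{document}
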